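\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\har}{har}
\DeclareMathOperator{\iter}{iter}
\DeclareMathOperator{\ev}{ev}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Iteration of the harmonic Frobenius]{Quasi-symmetric series and a short proof of the iteration formulas for the harmonic Frobenius}
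\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarossay has described in three ways how the weighted cyclotomic multiple harmonic sums with upper bound $q^{a}$ depend on $a$, twice by $p$-adic cyclotomic multiple zeta values and once by series, and has shown that the three descriptions agree. We deduce this theorem from one recursion: the differential equation of the Frobenius, solved with indeterminates in place of the numbers $q^{a}/r$. The recursion also yields the estimate and the formula which the original proof takes from two earlier papers.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{$p$-adic cyclotomic multiple zeta values, harmonic sums and powers of the Frobenius}

Fix an integer $N\geq 1$ and a prime $p\nmid N$. Let $K=\mathbb{Q}_{p}(\mu_{N})$ and let $q$ be the order of its residue field, so that $q\equiv 1 \bmod N$. The letter $\xi$ always ranges over $\mu_{N}$. The pro-unipotent de Rham paths from $\vec{1}_{0}$ to $\vec{1}_{1}$ on $\mathbb{P}^{1}-\{0,\mu_{N},\infty\}$ are the group-like series in non-commuting variables $e_{0}$ and $e_{\xi}$. Let $\phi$ be the crystalline Frobenius iterated $\log q/\log p$ times, and let $\tau(\lambda)$ multiply every variable by $\lambda$. Up to sign, $p$-adic cyclotomic multiple zeta values are the coefficients of the following paths:

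(i) the fixed point $\Phi_{q,-\infty}$ of $\phi$, given by Coleman integration \cite{F1,F2,Y};

(ii) the paths $\Phi_{q,a}=\tau(q^{a})\phi^{a}(1)$, for integers $a\geq 1$ \cite{DG,Y,J1}.

A \emph{harmonic word} is a word $w=e_{\xi_{d+1}}e_{0}^{n_{d}-1}e_{\xi_{d}}\cdots e_{0}^{n_{1}-1}e_{\xi_{1}}$ with $d\geq 0$ and $n_{i}\geq 1$. We put $|w|=n_{1}+\cdots+n_{d}$. The corresponding weighted multiple harmonic sum is
\begin{equation}\label{eq:har}
\har_{m}(w)=\xi_{d+1}^{-m}\sum_{0<m_{1}<\cdots<m_{d}<m}\ \prod_{i=1}^{d}\Big(\frac{\xi_{i+1}}{\xi_{i}}\Big)^{m_{i}}\Big(\frac{m}{m_{i}}\Big)^{n_{i}}.
\end{equation}
The numbers $\har_{q^{a}}(w)$ determine the $a$-th power of what Jarossay calls the harmonic Frobenius. The main theorem of \cite{J3} expresses them in terms of $\Phi_{q,-\infty}$, of one path $\Phi_{q,a_{0}}$, and of one family $\har_{q^{a_{0}}}$, and it identifies the three expansions. Our purpose is to give a short proof of that theorem.

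\subsection{Principle of the proof}

The proof in \cite{J3} starts from two earlier theorems. One says that the coefficients of $\Phi_{q,a}$ of a given depth tend to $0$ \cite{J1}. The other expresses $\har_{q^{a}}$ through $\Phi_{q,a}$ \cite{J2}, and generalizes a formula conjectured by Akagi, Hirose and Yasuda. The proof then expands iterated Ihara products word by word. In a separate computation it splits each index of \eqref{eq:har} into a valuation, a quotient and a remainder, and sums over these three families of parameters, using harmonic sums with exponents of both signs.

We assume neither of the two theorems and carry out neither of the two computations. Put $Q=q^{a}$. The differential equation of $\phi^{a}$ is a recursion on Taylor coefficients, and $Q$ enters it only through the list of numbers $t_{r}=Q/r$, $0<r<Q$. We treat the $t_{r}$ as indeterminates. The recursion is then solved by summing polynomials and dividing them by $x-\operatorname{ad}(e_{0})$. Its solution is a quasi-symmetric series, the same for all $p$ and $a$, whose coefficients grow at most polynomially.

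At $t_{r}=Q/r$, the growth bound gives the estimate that we need. Quasi-symmetry says that the Frobenius is a universal linear expression in the numbers $\har_{Q}(w)$. It is therefore enough to iterate the Frobenius once, by conjugating it to $\tau(Q)$, provided that we do so over an arbitrary Banach algebra. Over $K$ this gives the formulas with integrals. Over the algebra of quasi-symmetric series it gives the formula with series, and evaluation at $t_{r}=Q/r$ compares them.

Several ideas come from earlier work. The Frobenius has been computed on Taylor coefficients, one residue class at a time and with a limit $m\to 0$ in $\mathbb{Z}_{p}$, by Deligne in depth one (\cite{D}, \S19.6), by \"{U}nver \cite{U1,U2} and by Jarossay \cite{J1}. See \cite{FJ} for another formula by induction on the depth, and \cite{C} for integrality bounds by a different method. A formula for the Frobenius which is linear in $\har_{Q}$ is obtained in \cite{J2} by comparing two harmonic actions. Our \S2.3 ends with the argument of \cite{J2} which lets the number of initial letters $e_{0}$ tend to infinity. The conjugation relation between the two kinds of paths goes back to \cite{F2}, and solving it is Schr\"{o}der's linearization of a contraction. The passage from that relation to \eqref{eq:fix}, and Lemma \ref{lem:expansion}, follow \cite{J3}. Harmonic sums are viewed as values of quasi-symmetric functions in \cite{H1,H2}. What we add is the construction of \S2.2 and the deduction of the whole theorem from it.

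\subsection{The objects of the statement}

The \emph{weight} of a word is its length, and its \emph{depth} is the number of its letters other than $e_{0}$. Let $A$ be a commutative ultrametric Banach $K$-algebra, and let $A\langle T\rangle$ be the Banach algebra of power series whose coefficients tend to $0$. For a series $f$ in $e_{0}$ and the $e_{\xi}$ over $A$, let $f[w]$ be the coefficient of a word $w$, let $f_{d}$ be the part of depth $d$, and let $\|f_{d}\|$ be the supremum of the norms of its coefficients. We call $f$ \emph{bounded} if every $\|f_{d}\|$ is finite, and \emph{summable} if the coefficients of every $f_{d}$ tend to $0$. The seminorms $\|f_{d}\|$ define a topology on bounded series, which is the $\mathcal{N}_{D}$-topology of \cite{J3}. We write $f\mapsto f^{(\xi)}$ for the substitution $e_{x}\mapsto e_{\xi x}$, $x\in\{0\}\cup\mu_{N}$.

(a) \emph{The adjoint Ihara product.} Let $\widehat{\cG}(A)$ be the set of series $e_{1}+(\text{terms of depth}\geq 2)$, and let $\cG(A)$ be the subset of summable ones. For $g\in\widehat{\cG}(A)$ and any $f$, put
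\[ g\circ f=f\big(e_{0},(g^{(\xi)})_{\xi}\big). \]
This makes both sets into groups (\S1.1). Let $\tau_{\lambda}g$ be obtained from $g$ by multiplying the words of weight $n$ by $\lambda^{n-1}$. Let $\Phi_{q,\infty}$ be the inverse of $\Phi_{q,-\infty}$ for the Ihara product (\S1.2), and put
\[ \Psi_{a}=\Phi_{q,a}^{-1}\,e_{1}\,\Phi_{q,a}\qquad(a\geq 1\text{ or }a=\pm\infty). \]
We will prove that these series lie in $\cG(K)$.

(b) \emph{The pro-unipotent harmonic action at $(1,0)$.} Let $\cH(A)$ be the module of series supported on harmonic words. For $h\in\cH(A)$ and $w$ as in \eqref{eq:har}, we use the signed coordinates $h(w)=(-1)^{d}h[w]$. Thus \eqref{eq:har} defines $\har_{m}\in\cH(K)$. Whenever the sums over $l$ converge, put
\[ S_{0}f=\sum_{w\text{ harmonic}}\Big(\sum_{l\geq 0}f[e_{0}^{l}w]\Big)w,\qquad Sf=\sum_{\xi}\xi^{-1}S_{0}\big(f^{(\xi)}\big). \]
Let $\har_{q,\pm\infty}=S\Psi_{\pm\infty}$. For $g\in\cG(A)$ and $h\in\cH(A)$, let $g\circ_{\har}h=S_{0}(g\circ h)$. This is well defined by \S3.1.

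(c) \emph{The map of iteration of integrals.} Let $g\in\cG(A)$ and $\lambda\in K$, with $0<|\lambda|_{p}<1$. There is a unique $I_{\lambda}(g)\in\cG(A\langle T\rangle)$ whose coefficients are polynomials in $T$ and which satisfies
\begin{equation}\label{eq:interp}
I_{\lambda}(g)\big|_{T=\lambda^{k}}=\tau_{\lambda^{k-1}}g\circ\cdots\circ\tau_{\lambda}g\circ g\qquad(k\geq 1);
\end{equation}
see \S3.2. We put $\iter_{\har}^{\smallint}(\lambda,T)(g)=S\,I_{\lambda}(g)$.

\subsection{Results}

\begin{Theorem}[Jarossay \cite{J3}]
Let $a_{0}$ and $a$ be positive integers.

\noindent\emph{(i) (integrals)} The map $\circ_{\har}$ is a continuous action of the group $\cG(K)$, and
\begin{align}
\har_{q^{a}}&=\tau_{q^{a}}\Psi_{-\infty}\circ_{\har}\har_{q,\infty},\label{eq:fix}\\
\har_{q^{a}}&=\iter_{\har}^{\smallint}(q^{a_{0}},q^{a})(\Psi_{a_{0}}).\label{eq:int}
\end{align}

\noindent\emph{(ii) (series)} There are coefficients $C_{w,v}(\lambda,T)$, indexed by harmonic words, such that the linear map $\iter_{\har}^{\Sigma}(\lambda,T)(h)(w)=\sum_{v}C_{w,v}(\lambda,T)\,h(v)$ satisfies
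\begin{equation}\label{eq:ser}
\har_{q^{a}}=\iter_{\har}^{\Sigma}(q^{a_{0}},q^{a})(\har_{q^{a_{0}}}).
\end{equation}
Each $C_{w,v}$ is a polynomial over $\mathbb{Q}(\mu_{N})$ in $T$ and the $(\lambda^{j}-1)^{-1}$, $j\geq 1$. It is given by an explicit finite recursion and does not depend on $p$, $a_{0}$ or $a$.

\noindent\emph{(iii) (comparison)} In $\cH(K\langle T\rangle)$,
\begin{equation}\label{eq:comp}
\tau_{T}\Psi_{-\infty}\circ_{\har}\har_{q,\infty}
=\iter_{\har}^{\smallint}(q^{a_{0}},T)(\Psi_{a_{0}})
=\iter_{\har}^{\Sigma}(q^{a_{0}},T)(\har_{q^{a_{0}}}).
\end{equation}
This is the only expansion of $\har_{q^{a}}$ in powers of $q^{a}$ and $a/a_{0}$, in the sense of Lemma \ref{lem:expansion}.
\end{Theorem}

The hypotheses $a_{0}\mid a$ and $a/a_{0}>d$ of \cite{J3} are not needed, and $\cG(K)$ contains the group which acts there. The statement corresponds to that of the arXiv version of \cite{J3} as follows.

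\begin{enumerate}
\item The iteration maps of \cite{J3} have the parameters $k=a/a_{0}$ and $\lambda=q^{a_{0}}$, and may involve both $\lambda^{k}$ and powers of $k$. Here $T$ stands for $\lambda^{k}$, and no power of $k$ arises. As in the examples of \cite{J3}, $\tau$ does not rescale the central letter of $\Phi^{-1}e_{1}\Phi$.

\item We correct two misprints. The theorem is printed with $\har_{q,-\infty}$ in \eqref{eq:fix} and \eqref{eq:comp}, while its proof gives $\har_{q,\infty}$; see Remark \ref{rem:sign}. The factors of \eqref{eq:interp} are printed in the opposite order, which suits negative powers of $\phi$. For positive powers, \eqref{eq:F1} below imposes our order.

\item The coefficients of $\iter_{\har}^{\Sigma}$ are introduced in \cite{J3}, \S3.1, by an existence statement, and (ii) is stated accordingly. We do not compare our coefficients one by one with those which that proof would produce. By the last assertion of (iii), the two maps give the same formal series at $\har_{q^{a_{0}}}$, the only point at which the theorem evaluates them.
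\end{enumerate}

After preliminaries (\S1), we solve the recursion (\S2), prove (i) (\S3), and prove (ii) and (iii) (\S4).

\section{Preliminaries}

\subsection{The adjoint Ihara product and summable series}

\begin{Lemma}\label{lem:group}
The set $\widehat{\cG}(A)$ is a group under $\circ$, it acts on all series, and $\cG(A)$ is a subgroup. The action of $\cG(A)$ preserves bounded series and summable series, and is jointly continuous on bounded series. For $\lambda\in A$ of norm at most $1$, the map $\tau_{\lambda}$ is an endomorphism of both groups.
\end{Lemma}

\begin{proof}
The identities $(g\circ f)^{(\xi)}=g\circ f^{(\xi)}$ and $g\circ(g'\circ f)=(g\circ g')\circ f$ are checked, in this order, when $f$ is a letter. The unit is $e_{1}$. The component $(g\circ f)_{d}$ is a finite sum of multilinear expressions in the components of $f$ and $g$ of depth at most $d$. Each expression has norm at most $1$ and sends polynomials to polynomials. Since the summable series of depth $d$ are the uniform limits of polynomials of depth $d$, this proves the second sentence. If $f\in\widehat{\cG}(A)$ and $d\geq 2$, then
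\begin{equation}\label{eq:triangular}
(g\circ f)_{d}=g_{d}+f_{d}+E_{d}(g,f),
\end{equation}
where $E_{d}$ collects the expressions in components of depth less than $d$, and $E_{2}=0$. So $g\circ f=e_{1}$ can be solved for $f$ by induction on $d$. If $g$ is summable, the solution is summable and depends continuously on $g$. The assertion on $\tau_{\lambda}$ holds because the weight minus one is additive under substitution.
\end{proof}

\subsection{The Frobenius}

The Ihara product of group-like series is the group law
\[ f\ast f'=f\cdot f'\big(e_{0},((f^{(\xi)})^{-1}e_{\xi}f^{(\xi)})_{\xi}\big). \]
We use only the following two properties of $\phi$. They express that it respects the groupoid structure and the connection; see \cite{D}, \S11 and \S13.6, \cite{DG}, \S5, and \cite{J1}, \S2.1. They are collected, with our normalization, in \cite{J2}, \S1.1.3. Let $a\geq 1$ and $Q=q^{a}$.

First, $\Phi_{q,a}[e_{0}]=0$, and every path $f$ satisfies
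\begin{equation}\label{eq:F1}
\tau(Q)\phi^{a}(f)=\Phi_{q,a}\ast f.
\end{equation}

Second, put $u_{\xi}=\Psi_{a}^{(\xi)}$ and $\partial f=e_{0}f-fe_{0}$. There is a group-like series $G(z)$ such that $G(0)=1$ and
\begin{equation}\label{eq:F2}
\frac{z}{Q}\frac{dG}{dz}=\partial G+\sum_{\xi}\Big(\frac{z}{z-\xi}\,e_{\xi}G-\frac{z^{Q}}{z^{Q}-\xi}\,Gu_{\xi}\Big),
\end{equation}
and whose coefficients, the overconvergent multiple polylogarithms, are analytic on the affinoid $\mathbb{P}^{1}-\bigcup_{\xi}\{|z-\xi|_{p}<1\}$. This affinoid contains the open unit disc, so each $G[w]$ has bounded Taylor coefficients at $0$. We assume no uniformity in $w$.

Apply \eqref{eq:F1} to the fixed point. As $f\mapsto f[e_{0}]$ is additive for $\ast$, we get $\Phi_{q,\pm\infty}[e_{0}]=0$. A group-like series $f$ with $f[e_{0}]=0$ has $f_{0}=1$, hence $f^{-1}e_{1}f\in\widehat{\cG}(K)$. The map $f\mapsto f^{-1}e_{1}f$ turns $\ast$ into $\circ$ and $\tau(\lambda)$ into $\tau_{\lambda}$. Therefore, in $\widehat{\cG}(K)$,
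\begin{equation}\label{eq:conj}
\tau_{q^{a}}\Psi_{-\infty}=\Psi_{a}\circ\Psi_{-\infty},\qquad\Psi_{\infty}=\Psi_{-\infty}^{-1}.
\end{equation}

\subsection{Quasi-symmetric series}

A series $F\in K[[t_{1},t_{2},\ldots]]$ is \emph{quasi-symmetric} if the coefficient of $t_{r_{1}}^{n_{1}}\cdots t_{r_{d}}^{n_{d}}$, where $r_{1}<\cdots<r_{d}$ and $n_{i}\geq 1$, depends only on the $n_{i}$ and on the classes of the $r_{i}$ modulo $N$. The formula for the coefficients of a product shows that these series form a ring. Let $c_{n}(F)$ be the largest absolute value of a coefficient of degree $n$. The quasi-symmetric series with $c_{n}(F)p^{-n}\to 0$ form a Banach algebra $\QS$, with norm $\max_{n}c_{n}(F)p^{-n}$.

To a harmonic word $v$, written as in \S0.1 and with $\xi_{d+1}=1$, we attach
\[ M_{v}=\sum_{0<r_{1}<\cdots<r_{d}}\ \prod_{i=1}^{d}\Big(\frac{\xi_{i+1}}{\xi_{i}}\Big)^{r_{i}}t_{r_{i}}^{n_{i}}. \]
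By Fourier inversion on $(\mathbb{Z}/N\mathbb{Z})^{d}$, and because $|N|_{p}=1$, the $M_{v}$ form an orthogonal basis of the Banach space $\QS$, with $\|M_{v}\|=p^{-|v|}$.

For $Q=q^{a}$, let $\ev_{Q}$ be the substitution $t_{r}\mapsto Q/r$ for $r<Q$ and $t_{r}\mapsto 0$ for $r\geq Q$. We have $|Q/r|_{p}\leq 1/p$ for $0<r<Q$. So $\ev_{Q}:\QS\to K$ is a continuous homomorphism, and
\begin{equation}\label{eq:ev}
\ev_{Q}(M_{v})=\har_{Q}(v).
\end{equation}

\section{A universal formula for the Frobenius}

In this section $a\geq 1$ and $Q=q^{a}$.

\subsection{The recursion on Taylor coefficients}

Write $G=1+\sum_{m\geq 1}G_{m}z^{m}$ and $G_{0}=1$; the subscript of $G$ always refers to the power of $z$. We have $z/(z-\xi)=-\sum_{i\geq 1}\xi^{-i}z^{i}$ and $\xi^{Q}=\xi$. Hence \eqref{eq:F2} means that, for $m\geq 1$,
\begin{equation}\label{eq:rec}
\Big(\frac{m}{Q}-\partial\Big)G_{m}=\sum_{\xi}\sum_{0\leq j<m}\xi^{j-m}\big(\mathbf{1}_{Q\mid m-j}\,G_{j}u_{\xi}-e_{\xi}G_{j}\big).
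\end{equation}
We now regard both $(G_{m})_{m\geq 1}$ and $(u_{\xi})_{\xi}$ as unknown series over $K$ without constant term.

\begin{Lemma}\label{lem:unique}
At most one solution of \eqref{eq:rec} has the property that $m\mapsto G_{m}[w]$ is bounded for every word $w$.
\end{Lemma}

\begin{proof}
Suppose that two such solutions agree in weights less than that of a word $w$, and denote their difference by $\Delta$. Then
\[ \frac{m}{Q}\,\Delta G_{m}[w]=\mathbf{1}_{Q\mid m}\sum_{\xi}\xi^{-m}\Delta u_{\xi}[w]. \]
Take $m=cq^{k}$ and let $k\to\infty$. We obtain $\sum_{\xi}\xi^{-c}\Delta u_{\xi}[w]=0$ for all $c\geq 1$. So every $\Delta u_{\xi}[w]$ is zero, and then so is every $\Delta G_{m}[w]$.
\end{proof}

\subsection{Solution with indeterminates}

Write $m=Qx+r$ and $j=Qy+s$ with $0\leq r,s<Q$. With the notation $\bG_{r}(x)=G_{m}$, $\bu_{\xi}=u_{\xi}$ and $t_{r}=Q/r$, and with the term $j=0$ set apart, \eqref{eq:rec} becomes
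\begin{equation}\label{eq:univ}
(x+t_{r}^{-1}-\partial)\,\bG_{r}(x)=\sum_{\xi}\xi^{-x-r}\bigg(\delta_{r,0}\bu_{\xi}-e_{\xi}+\sum_{(0,0)<(y,s)<(x,r)}\xi^{y+s}\big(\delta_{r,s}\bG_{s}(y)\bu_{\xi}-e_{\xi}\bG_{s}(y)\big)\bigg).
\end{equation}
Here $(x,r)\neq(0,0)$, pairs are ordered lexicographically, and $t_{0}^{-1}$ is read as $0$.

In the rest of \S2.2, $t_{1},t_{2},\ldots$ are commuting indeterminates, and $r$ and $s$ range over all non-negative integers. For $r\geq 1$ we require $\bG_{r}$ to be divisible by $t_{r}$. This gives a meaning to $t_{r}^{-1}\bG_{r}$, and it makes the sum over $s$ finite for each monomial in the $t_{r}$.

A \emph{quasi-polynomial} is a function of the integer $x\geq 0$ which is a finite $\mathbb{Q}(\mu_{N})$-linear combination of terms $\xi^{-x}x^{l}w$, where $w$ is a word. The \emph{degree} of such a term is $l$ plus the number of letters $e_{0}$ in $w$. The \emph{norm} of a quasi-polynomial is the largest $p$-adic absolute value of its coefficients. Neither the degree nor the norm increases under $x\mapsto x+1$, or under evaluation at an integer.

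\begin{Lemma}\label{lem:sum}
If $f$ is a quasi-polynomial of degree less than $n$, then $\sum_{0\leq y<x}f(y)$ is a quasi-polynomial of degree at most $n$ and of norm at most $pn\|f\|$.
\end{Lemma}

\begin{proof}
It is enough to sum $\xi^{-y}y^{l}$ with $l<n$. For $\xi=1$ we have
\[ \sum_{0\leq y<x}y^{l}=\sum_{b=1}^{l+1}\mathcal{B}_{b}^{l}\,x^{b},\qquad\mathcal{B}_{b}^{l}=\frac{1}{l+1}\binom{l+1}{b}B_{l+1-b}. \]
The Bernoulli numbers satisfy $|B_{i}|_{p}\leq p$ by the von Staudt--Clausen theorem, and $|1/(l+1)|_{p}\leq n$. For $\xi\neq 1$, consider the map $P(x)\mapsto\xi^{-1}P(x+1)-P(x)$ on polynomials of degree at most $l$. Its matrix is integral and triangular, with the $p$-adic unit $\xi^{-1}-1$ on the diagonal. So $x^{l}$ has a preimage $P$ of norm at most $1$, and the sum is $\xi^{-x}P(x)-P(0)$.
\end{proof}

\begin{Definition}
A power series in the $t_{r}$ has \emph{type} $(i,j)$ if the coefficient of each monomial of degree $n$ is a quasi-polynomial of degree at most $n-i$ and of norm at most $(pn)^{j}$. We agree that $0^{0}=1$ and that a quasi-polynomial of negative degree is zero.
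\end{Definition}

Types are preserved by sums and are added by products. By Lemma \ref{lem:sum}, summation over $0\leq y<x$ sends type $(1,j)$ to type $(0,j+1)$.

\begin{Proposition}\label{prop:univ}
The system \eqref{eq:univ} has a solution, independent of $p$ and without terms of depth $0$, with the following properties.

\emph{(a)} For $d\geq 1$, the part $\bG_{r,d}$ of depth $d$ of $\bG_{r}$ has type $(1,d-1)$, and the part $\bu_{\xi,d}$ of depth $d$ of $\bu_{\xi}$ has type $(0,d-1)$. Moreover $\bu_{\xi,1}=e_{\xi}$.

\emph{(b)} Every coefficient $\bu_{\xi}[w]$ is quasi-symmetric.
\end{Proposition}

\begin{proof}
(a) We construct the solution by induction on $d$. The part of depth $d$ of \eqref{eq:univ} is
\[ (x+t_{r}^{-1}-\partial)\,\bG_{r,d}(x)=\delta_{r,0}\sum_{\xi}\xi^{-x}\bu_{\xi,d}+R_{r}(x), \]
where $R_{r}$ involves only smaller depths. We claim that $R_{r}$ has type $(0,d-1)$. For $d=1$ it equals $-\sum_{\xi}\xi^{-x-r}e_{\xi}$. For $d\geq 2$, the terms $\bG_{s,i}(y)\bu_{\xi,d-i}$ with $0<i<d$, and $e_{\xi}\bG_{s,d-1}(y)$, have type $(1,d-2)$. For a fixed $s$, the index $y$ runs from $0$ or $1$ to $x-1$ or $x$. So the claim follows from Lemma \ref{lem:sum}.

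For $r\geq 1$, we invert the operator by a geometric series:
\[ \bG_{r,d}(x)=\sum_{l\geq 0}t_{r}^{l+1}(\partial-x)^{l}R_{r}(x). \]
The $l$-th term raises the degree in the $t$'s by $l+1$, raises the degree of quasi-polynomials by at most $l$, and does not increase norms. So $\bG_{r,d}$ has type $(1,d-1)$, and it is divisible by $t_{r}$.

For $r=0$, we divide by $x-\partial$ and choose $\bu_{\xi,d}$ to cancel the remainder. Writing $R_{0}(x)=\sum_{\xi,l}\xi^{-x}x^{l}c_{\xi,l}$, we put
\[ \bG_{0,d}(x)=\sum_{\xi,l}\xi^{-x}\,\frac{x^{l}-\partial^{l}}{x-\partial}\,c_{\xi,l},\qquad\bu_{\xi,d}=-\sum_{l}\partial^{l}c_{\xi,l}. \]
These sums are finite for each monomial in the $t$'s, and they solve the equation. The fraction is a polynomial of degree $l-1$ in the commuting operators $x$ and $\partial$, with integer coefficients. So the types are $(1,d-1)$ and $(0,d-1)$. For $d=1$ we find $\bu_{\xi,1}=e_{\xi}$. The prime $p$ has been used only in the estimates.

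(b) To compute the coefficient of $t_{r_{1}}^{n_{1}}\cdots t_{r_{k}}^{n_{k}}$, we may set all the other $t_{s}$ equal to $0$. This kills the corresponding $\bG_{s}$, and leaves the same construction on the set of indices $\{0,r_{1},\ldots,r_{k}\}$. Apart from labelling the variables, these indices enter \eqref{eq:univ} only through their order and through the factors $\xi^{s-r}$. Hence the coefficient depends only on the $n_{i}$ and on the $r_{i}$ modulo $N$.
\end{proof}

Put $\bPsi=\bu_{1}$. If $w$ has depth $d$ and contains $j$ letters $e_{0}$, then $\bPsi[w]$ involves only monomials of degree $n\geq j$, with coefficients of absolute value at most $(pn)^{d-1}$. So $\bPsi[w]$ lies in $\QS$, and its norm is at most $\max_{n\geq j}(pn)^{d-1}p^{-n}$. This tends to $0$ as $j\to\infty$, and therefore
\[ \bPsi\in\cG(\QS). \]

\subsection{Application to the Frobenius and to harmonic sums}

\begin{Corollary}\label{cor:spec}
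We have $\Psi_{a}=\ev_{Q}(\bPsi)\in\cG(K)$, and the Taylor coefficients $G_{m}$ of $G$ are summable.
\end{Corollary}

\begin{proof}
Apply the substitution $\ev_{Q}$ to the solution of Proposition \ref{prop:univ}. In depth $d$, the monomials of degree $n$ contribute a polynomial in $e_{0}$ and the $e_{\xi}$ of norm at most $(pn)^{d-1}p^{-n}$, whatever the integer $x$. So all the $\bG_{r}(x)$ and $\bu_{\xi}$ converge to summable series, uniformly bounded in each depth. The $\bG_{r}$ with $r\geq Q$ vanish, and the equations \eqref{eq:univ} with $r<Q$ become \eqref{eq:rec}. By Lemma \ref{lem:unique}, this solution is the one of \S1.2.
\end{proof}

\begin{Corollary}\label{cor:har}
We have $S\Psi_{a}=\har_{Q}$.
\end{Corollary}

\begin{proof}
We compute modulo the left ideal of series all of whose words end with $e_{0}$. There, $\partial$ is left multiplication by $e_{0}$. For $0<m<Q$, equation \eqref{eq:rec} does not involve the $u_{\xi}$ and gives
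\[ G_{m}\equiv-\sum_{\xi}\sum_{n\geq 1}\sum_{0\leq j<m}\xi^{j-m}\Big(\frac{Q}{m}\Big)^{n}e_{0}^{n-1}e_{\xi}G_{j}. \]
Substituting this into itself until we reach $G_{0}=1$, we find $\sum_{\xi}\sum_{0\leq j<Q}\xi^{j-Q}e_{\xi}G_{j}\equiv\har_{Q}$, by \eqref{eq:har} and the sign convention of \S0.3(b). Equation \eqref{eq:rec} for $m=Q$ therefore reads
\[ (1-e_{0})G_{Q}\equiv\sum_{\xi}\xi^{-1}\Psi_{a}^{(\xi)}-\har_{Q}. \]
Apply $S_{0}$, which vanishes on the ideal. At a harmonic word $w$, the left-hand side telescopes to $\lim_{l\to\infty}G_{Q}[e_{0}^{l}w]$. This limit is $0$ by Corollary \ref{cor:spec}.
\end{proof}

\section{The equations in terms of integrals}

We prove part (i) of the theorem and the first equality of \eqref{eq:comp}.

\subsection{The harmonic action}

The map $S_{0}$ is defined on summable series. It is also defined on $\cH(A)$, where it is the identity.

\begin{Proposition}\label{prop:action}
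Let $g\in\cG(A)$. If $S_{0}f$ is defined, then so is $S_{0}(g\circ f)$, and
\begin{equation}\label{eq:equiv}
S_{0}(g\circ f)=g\circ_{\har}S_{0}f,\qquad S(g\circ f)=g\circ_{\har}Sf.
\end{equation}
The map $\circ_{\har}$ is an action of $\cG(A)$ on $\cH(A)$. It preserves the bounded elements and is jointly continuous on them. It is also jointly continuous on all of $\cH(A)$, endowed with coefficientwise convergence.
\end{Proposition}

\begin{proof}
The substitution $f\mapsto g\circ f$ fixes $e_{0}$. Hence, for a harmonic word $w$,
\[ (g\circ f)[e_{0}^{l}w]=\sum_{v\text{ harmonic}}\ \sum_{i+j=l}f[e_{0}^{i}v]\,(g\circ v)[e_{0}^{j}w]. \]
Only the finitely many $v$ with $|v|\leq|w|$ contribute. Indeed, the word substituted for the leftmost letter of $v$ has positive depth, so it covers $e_{0}^{j}$ and at least one letter of $w$. Each further letter of $v$ covers at least one further letter of $w$. Since $g\circ v$ is summable, we can sum over $l$:
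\begin{equation}\label{eq:matrix}
S_{0}(g\circ f)[w]=\sum_{|v|\leq|w|}(S_{0}f)[v]\ S_{0}(g\circ v)[w].
\end{equation}
The right-hand side is unchanged when $f$ is replaced by $S_{0}f$, which proves the first identity of \eqref{eq:equiv}. The second follows because $(g\circ f)^{(\xi)}=g\circ f^{(\xi)}$. Taking $f=g'\circ h$ in the first gives $(g\circ g')\circ_{\har}h=g\circ_{\har}(g'\circ_{\har}h)$, and $e_{1}$ acts trivially. The assertion on bounded elements follows from Lemma \ref{lem:group}, as $S_{0}$ is linear and of norm at most $1$ in each depth. The last assertion follows from \eqref{eq:matrix}.
\end{proof}

The second identity of \eqref{eq:equiv} is the commutative diagram by which the action is defined in \cite{J3}, \S2.1.2. The action fixes the coordinates $h(e_{\xi})$, which are left implicit there.

\subsection{The fixed point equation and the iteration equation}

\begin{Lemma}\label{lem:lin}
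Let $g\in\cG(A)$ and $\lambda\in K$, with $0<|\lambda|_{p}<1$. The equation $\tau_{\lambda}\gamma=g\circ\gamma$ has a unique solution $\gamma\in\widehat{\cG}(A)$, and this solution is summable. The series $I_{\lambda}(g)$ of \S0.3\emph{(c)} exists, is unique, and is given by
\[ I_{\lambda}(g)=\tau_{T}\gamma\circ\gamma^{-1}. \]
\end{Lemma}

\begin{proof}
By \eqref{eq:triangular}, the equation means that $(\tau_{\lambda}-1)\gamma_{d}=g_{d}+E_{d}(g,\gamma)$ for $d\geq 2$. On a word of weight $n\geq 2$, the operator $\tau_{\lambda}-1$ is multiplication by $\lambda^{n-1}-1$, which has absolute value $1$. By induction, each $\gamma_{d}$ exists, is unique and is summable.

By Lemma \ref{lem:group}, $\tau_{T}\gamma\circ\gamma^{-1}$ lies in $\cG(A\langle T\rangle)$, and its coefficients are polynomials in $T$. Since $\tau_{\lambda^{j}}g=\tau_{\lambda^{j+1}}\gamma\circ(\tau_{\lambda^{j}}\gamma)^{-1}$, the product in \eqref{eq:interp} telescopes to $\tau_{\lambda^{k}}\gamma\circ\gamma^{-1}$. Finally, a polynomial is determined by its values at the points $\lambda^{k}$.
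\end{proof}

Take $g=\Psi_{a_{0}}$, which is summable by Corollary \ref{cor:spec}, and $\lambda=q^{a_{0}}$. By \eqref{eq:conj}, $\gamma=\Psi_{-\infty}$. So $\Psi_{-\infty}$ and $\Psi_{\infty}$ lie in $\cG(K)$, and we can put
\[ F(T)=S\big(\tau_{T}\Psi_{-\infty}\circ\Psi_{\infty}\big)\in\cH(K\langle T\rangle). \]
Equation \eqref{eq:equiv} and Lemma \ref{lem:lin} give
\begin{equation}\label{eq:F}
F(T)=\tau_{T}\Psi_{-\infty}\circ_{\har}\har_{q,\infty}=\iter_{\har}^{\smallint}(q^{a_{0}},T)(\Psi_{a_{0}}).
\end{equation}
Equation \eqref{eq:conj} and Corollary \ref{cor:har} give, for all $a\geq 1$,
\begin{equation}\label{eq:values}
F(q^{a})=S\Psi_{a}=\har_{q^{a}}.
\end{equation}
This proves \eqref{eq:fix}, \eqref{eq:int} and the first equality of \eqref{eq:comp}.

\begin{Remark}\label{rem:sign}
By \eqref{eq:fix}, $\har_{q^{a}}$ tends to $\har_{q,\infty}$ as $a\to\infty$. If \eqref{eq:fix} held with $\har_{q,-\infty}$, the limit would be $\har_{q,-\infty}$. These two series are different. Indeed, let $N=1$ and $w=e_{1}e_{0}^{p-2}e_{1}$. Since $E_{2}=0$, we have $\har_{q,-\infty}(w)=-\har_{q,\infty}(w)$. This number is not zero, because $\har_{p^{a}}(w)\equiv\sum_{0<j<p}(p/j)^{p-1}\equiv-p^{p-1}$ modulo $p^{p}$.
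\end{Remark}

\section{The equation in terms of series, and the comparison}

We prove parts (ii) and (iii) by applying Lemma \ref{lem:lin} over $\QS$.

\subsection{The map of iteration of series}

\begin{Definition}\label{def:C}
For a harmonic word $w$, the coefficients $C_{w,v}$ are defined by the expansion
\[ \iter_{\har}^{\smallint}(\lambda,T)(\bPsi)(w)=\sum_{v}C_{w,v}(\lambda,T)\,M_{v} \]
in $\QS\langle T\rangle$. We put $C_{w,v}=0$ if the leftmost letter of $v$ is not $e_{1}$.
\end{Definition}

The $M_{v}T^{n}$ form an orthogonal basis of $\QS\langle T\rangle$, so $\|C_{w,v}\|\,p^{-|v|}\to 0$ as $|v|\to\infty$. The sum $\sum_{v}C_{w,v}\,h(v)$ defining $\iter_{\har}^{\Sigma}$ thus converges in $K\langle T\rangle$ whenever $|h(v)|_{p}=O(p^{-|v|})$. This holds for $h=\har_{q^{a_{0}}}$.

To compute one coefficient $C_{w,v}$, we may discard the monomials in the $t_{r}$ of degree greater than $|v|$. By Proposition \ref{prop:univ}, each $\bPsi_{d}$ then involves finitely many words, is defined over $\mathbb{Q}(\mu_{N})$, and does not depend on $p$. Forming $\gamma$, $\gamma^{-1}$ and $S(\tau_{T}\gamma\circ\gamma^{-1})(w)$ now takes finitely many ring operations and divisions by numbers $\lambda^{j}-1$. So $C_{w,v}$ has the form stated in (ii).

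Let $Q=q^{a_{0}}$. The continuous homomorphism $\ev_{Q}:\QS\langle T\rangle\to K\langle T\rangle$ commutes with $\circ$, $\tau$ and $S$, hence with $\iter_{\har}^{\smallint}$. It sends $\bPsi$ to $\Psi_{a_{0}}$ by Corollary \ref{cor:spec}, and $M_{v}$ to $\har_{Q}(v)$ by \eqref{eq:ev}. Applying it to Definition \ref{def:C} with $\lambda=Q$, we get
\[ \iter_{\har}^{\smallint}(Q,T)(\Psi_{a_{0}})=\iter_{\har}^{\Sigma}(Q,T)(\har_{Q}). \]
This is the second equality of \eqref{eq:comp}. By \eqref{eq:F} and \eqref{eq:values}, its value at $T=q^{a}$ is \eqref{eq:ser}.

\begin{Example}
Let $N=1$, and write $(n)$ for the word $w=e_{1}e_{0}^{n-1}e_{1}$. In depth one, $\bG_{0,1}=0$ and $\bG_{r,1}(x)=-(x+t_{r}^{-1}-\partial)^{-1}e_{1}$ for $r\geq 1$. In depth two, all the words of $R_{0}$ begin with $e_{1}$, and $R_{0}(x)[w]=\sum_{0\leq y<x}\sum_{s\geq 1}(y+t_{s}^{-1})^{-n}$. Hence $\bPsi[w]=0$ and, for $b\geq 1$,
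\[ \bPsi[e_{0}^{b}w]=-\sum_{l\geq b-1}\binom{-n}{l}\mathcal{B}_{b}^{l}\,M_{(n+l)}. \]
The map $I_{\lambda}$ multiplies this coefficient by $(T^{n+b}-1)/(\lambda^{n+b}-1)$. So \eqref{eq:ser} reads
\[ \har_{p^{a}}(n)=\sum_{l\geq 0}\binom{-n}{l}\har_{p^{a_{0}}}(n+l)\sum_{b=1}^{l+1}\mathcal{B}_{b}^{l}\,\frac{p^{a(n+b)}-1}{p^{a_{0}(n+b)}-1}. \]
For $a_{0}\mid a$, the decomposition of the index used in \cite{J3}, \S3, leads to the same formula.
\end{Example}

\subsection{Uniqueness of the expansion}

The following lemma is the last assertion of (iii). It has not been used above.

\begin{Lemma}\label{lem:expansion}
Let $Q=q^{a_{0}}$ and let $w$ be a harmonic word. Let $P_{0},P_{1},\ldots$ be polynomials over $K$ such that, for some constant $c$, the coefficients of each $P_{n}$ have absolute value at most $c^{n+1}$. Suppose that $\har_{Q^{k}}(w)=\sum_{n}P_{n}(k)Q^{kn}$ for all large $k$. Then each $P_{n}$ is constant, and equal to the coefficient of $T^{n}$ in $F(T)(w)$.
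\end{Lemma}

\begin{proof}
After subtracting \eqref{eq:values}, we may assume that the sum vanishes for large $k$, and we must show that all the $P_{n}$ are zero. Otherwise, let $P_{n}$ be the first one which is not. Dividing the sum by $Q^{kn}$ shows that $P_{n}(k)\to 0$ as $k\to\infty$. Taking $k=k_{0}+p^{j}$ with $j\to\infty$, we obtain $P_{n}(k_{0})=0$ for every integer $k_{0}\geq 0$, a contradiction.
\end{proof}

This completes the proof of the theorem.

\end{document}
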